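\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Regular embeddings and signs of dependences]{Regular embeddings of Euclidean spaces and signs of linear dependences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous map $\R^n\to\R^m$ is $k$-regular if it takes any $k$ distinct points to linearly independent vectors. The topological lower bound on $m$ depends on the binary digits of $k$, while the published constructions for $k\ge4$ all need $m>(k-1)n$.

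For every odd $k\ge3$ and every $n$ we construct a $k$-regular map with $m=(k-2)(n+1)+1$. It follows that the topological bound has the correct leading term for all $k=2^l+1$. For $k=5$ we reach $m=3n+2$, which is the exact minimum when $n$ is a power of two.
\end{abstract}

\maketitle

\section{Introduction}

Following Borsuk~\cite{bor}, a continuous map $f:X\to\R^m$ is called \emph{$k$-regular} if the vectors $f(x_1),\ldots,f(x_k)$ are linearly independent whenever $x_1,\ldots,x_k$ are distinct. Equivalently, linear combinations of the coordinates of $f$ interpolate arbitrary data at arbitrary $k$ nodes. The basic problem is to find the least possible $m$ for $X=\R^n$.

\begin{defn}
Let $N(n,k)$ be the least $m$ for which there is a $k$-regular map $\R^n\to\R^m$. Let $\alpha_2(k)$ be the number of ones in the binary expansion of $k$.
\end{defn}

The Stiefel--Whitney classes over configuration spaces give the following lower bound. It was found in~\cite{ch} for the plane and in~\cite{chis} in the stated generality.

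\begin{thm*}[Chisholm, 1979]
If $n$ is a power of two, then
$$
N(n,k)\ge n(k-\alpha_2(k))+\alpha_2(k).
$$
\end{thm*}

Karasev~\cite{kar} developed this method for other $n$ and for manifolds. Chisholm's inequality was claimed for all $n$ in~\cite{blz}. That proof has a gap, and corrected bounds are given in~\cite{bcclz}. The best published constructions come from algebraic geometry~\cite{bjjm}.

\begin{thm*}[Buczy\'nski--Januszkiewicz--Jelisiejew--Micha\l ek, 2019]
For $k\ge2$ we have
$$
N(n,k)\le (k-1)(n+1).
$$
If $k\le 9$ or $n\le2$, then $N(n,k)\le (k-1)n+1$.
\end{thm*}

See~\cite{mm} for explicit examples, and~\cite{jk} for an extension of this method and a discussion of its limits.

The coefficients of $n$ in these two theorems agree only when $k$ is a power of two. So one may ask whether the term $\alpha_2(k)$ reflects the geometry of the problem or only a weakness of mod $2$ cohomology. As far as we know, the only other $k$ for which the answer was known is $k=3$, where $N(n,3)\le n+2$ because a sphere has no three collinear points.

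In this paper we show that the same saving occurs for every odd $k\ge3$:
$$
N(n,k)\le (k-2)(n+1)+1 .
$$
For $k=2^l+1$ this differs from Chisholm's bound by $k-3$, independently of $n$. For $k=5$ we remove the difference and prove that
$$
N(n,5)=3n+2\quad\text{if $n$ is a power of two}.
$$
The previous upper bound was $4n+1$. The equality seems to be new even for the plane.

The general result and its consequences are stated in Section~\ref{signs-sec}. In Section~\ref{cone-sec} we build a cone out of moment curves. It is far from being $k$-regular, but its short dependences can be listed explicitly. In Sections~\ref{section-sec} and~\ref{proof-sec} we remove them by passing to a small piece of a general linear section. The section also lowers the ambient dimension, and this is essential for the bound.

Sections~\ref{null-sec} and~\ref{five-sec} treat $k=5$ by a different construction, based on null curves in a Lorentz space.

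We do not improve the upper bound for even $k$, and for odd $k$ with $\alpha_2(k)\ge3$ a gap linear in $n$ remains. In Section~\ref{stable-sec} we show that smooth maps whose regularity survives small perturbations cannot lower the coefficient of $n$ any further, for any $k\ge 4$.

\section{Signs in linear dependences}
\label{signs-sec}

Instead of bounding the length of a dependence, we bound the number of its coefficients of one sign.

\begin{defn}
A \emph{dependence} for a map $f:X\to\R^m$ is an identity
$$
a_1f(x_1)+\dots+a_jf(x_j)=0
$$
with $j\ge1$, distinct points $x_i$, and nonzero coefficients $a_i$. We call $f$ \emph{weakly $r$-neighborly} if every dependence has at least $r+1$ negative coefficients.
\end{defn}

This is a relaxed form of the neighborliness studied in~\cite{kw}, where a supporting hyperplane is required to touch the image exactly at $r$ given points. A dependence can be multiplied by $-1$, so for a weakly $r$-neighborly map it also has at least $r+1$ positive coefficients. Thus a continuous weakly $r$-neighborly map is $(2r+1)$-regular.

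\begin{thm}
\label{main}
For all $n,r\ge1$ there exists a weakly $r$-neighborly real analytic embedding
$$
f:\R^n\to\R^{(2r-1)(n+1)+1}.
$$
In particular, $N(n,k)\le(k-2)(n+1)+1$ for every odd $k\ge3$.
\end{thm}

The proof takes the next three sections. First we record what follows from this theorem together with Chisholm's.

\begin{cor}
Let $k=2^l+1$ with $l\ge1$. If $n$ is a power of two, then
$$
(k-2)n+2\le N(n,k)\le (k-2)n+k-1 .
$$
Consequently,
$$
\limsup_{n\to\infty}\frac{N(n,k)}{n}=k-2=k-\alpha_2(k).
$$
\end{cor}

Restricting the map to a subset gives a bound for other manifolds.

\begin{cor}
Let $k\ge3$ be odd. An $n$-manifold that embeds in $\R^{n+c}$ has a $k$-regular map to $\R^{(k-2)(n+c+1)+1}$.
\end{cor}

Every $n$-manifold contains a copy of $\R^n$. Hence for spheres and tori, where $c=1$, this bound is optimal up to an additive term depending only on $k$, provided that $n$ and $k-1$ are powers of two.

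\section{A cone made of moment curves}
\label{cone-sec}

Fix integers $r\ge1$ and $b\ge2$, and put $E=(\R^{2r})^b\oplus\R$.

\begin{defn}
For $w\in(0,\infty)^b$ and $z\in\R^b$ put
$$
F(w,z)=\Bigl(\bigl(w_s,\ w_sz_s,\ \ldots,\ w_sz_s^{2r-1}\bigr)_{s=1}^b,\ \ \sum_{s=1}^b w_sz_s^{2r}\Bigr)\in E .
$$
Denote by $C$ the image of $F$, and by $\sigma$ the linear function on $E$ that adds up the first coordinates of the $b$ blocks. Thus $\sigma(F(w,z))=w_1+\dots+w_b$.
\end{defn}

Note that the $b$ moments of degree $2r$ share a single coordinate. The set $C$ is the graph of a rational map in the coordinates $w_s>0$ and $w_sz_s$. So it is a semialgebraic analytic submanifold of dimension $2b$. It is invariant under multiplication by positive numbers, and $\sigma>0$ on it.

We study the relations
\begin{equation}
\label{relation}
c_1+\dots+c_p=c_{p+1}+\dots+c_j,\qquad c_i=F(w^i,z^i)\in C,\quad 0\le p\le r .
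\end{equation}
The next lemma uses the squares of polynomials in the same way as the classical proof that cyclic polytopes are neighborly~\cite{gale}. We write $\delta_x$ for the unit mass at $x$.

\begin{lem}
\label{blocks}
If (\ref{relation}) holds, then for each $s=1,\ldots,b$ we have the equality of measures on the line
$$
\sum_{i\le p}w^i_s\,\delta_{z^i_s}=\sum_{i>p}w^i_s\,\delta_{z^i_s}.
$$
\end{lem}

\begin{proof}
Consider the nonnegative polynomials
$$
P_s(t)=(1+t^2)^{r-p}\prod_{i\le p}(t-z^i_s)^2 .
$$
They are all monic of degree $2r$. Hence there is a linear function $\ell$ on $E$ such that
$$
\ell(F(w,z))=\sum_{s=1}^b w_sP_s(z_s).
$$
This function is nonnegative on $C$ and vanishes at $c_1,\ldots,c_p$. By (\ref{relation}) it vanishes at all the $c_i$, and so $P_s(z^i_s)=0$ for all $i$ and $s$.

Therefore the difference of the two measures is supported on at most $r$ points. By (\ref{relation}) its moments of degrees $0,\ldots,r-1$ vanish, and the Vandermonde determinant shows that it is zero.
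\end{proof}

\begin{defn}
For $j\ge3$ and $0\le p\le\min(r,j)$, denote by $R_{j,p}\subset C^j$ the set of tuples that satisfy (\ref{relation}) and span a subspace of dimension exactly $j-1$.
\end{defn}

The set $R_{j,p}$ is semialgebraic. It is preserved when all the entries of a tuple are multiplied by the same positive number.

\begin{lem}
\label{dim-R}
We have $\dim R_{j,p}\le bj$.
\end{lem}

\begin{proof}
A tuple in $C^j$ is described by $b$ arrays $(w^i_s,z^i_s)_{i=1}^j\in\R^{2j}$, one for each $s$. Fix $s$ and divide the indices $i$ into classes according to the value of $z^i_s$. For a tuple in $R_{j,p}$, Lemma~\ref{blocks} gives one nontrivial linear equation on the weights $w^i_s$ in each class.

If there are $q$ classes, this leaves $q$ parameters for the positions and $j-q$ parameters for the weights. So each of the $b$ arrays lies in a finite union of $j$-dimensional linear subspaces of $\R^{2j}$.
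\end{proof}

\section{Linear sections}
\label{section-sec}

We need two standard facts on semialgebraic sets, see~\cite[Sections~2.8 and~9.3]{bcr}. The first is the count of dimensions along the fibers of a semialgebraic map. The second is that for a nonempty semialgebraic set $S$
\begin{equation}
\label{frontier}
\dim(\overline S\setminus S)<\dim S .
\end{equation}

The idea of removing the last dependences by shrinking the domain to a small ball is taken from~\cite{bjjm}. There it is applied after a linear projection, and here we apply it after a linear section.

\begin{lem}
\label{section}
For every integer $J$ there exist a linear subspace $L\subset E$ of codimension $b$ and an analytic submanifold
$$
U\subset C\cap L\cap\{\sigma=1\},
$$
analytically diffeomorphic to $\R^{b-1}$, with the following property. If $3\le j\le J$ and $(c_1,\ldots,c_j)\in R_{j,p}$, then some point $c_i/\sigma(c_i)$ is not in $U$.
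\end{lem}

\begin{proof}
Let $H$ be the space of linear maps $T:E\to\R^b$. For $T\in H$, let $C_T$ be the set of points of $C$ at which $T|_C$ vanishes and is a submersion. The set
$$
H_0=\{T\in H: C_T\neq\emptyset\}
$$
is open by the implicit function theorem. It is also nonempty. Indeed, for $c\in C$ the tangent space to $C$ at $c$, taken modulo $\R c$, has dimension $2b-1\ge b$. So some $T$ kills $c$ and is surjective on this tangent space.

Now consider the set
$$
\{(c_1,\ldots,c_j,T)\in R_{j,p}\times H: Tc_1=\dots=Tc_j=0\}.
$$
Every tuple in $R_{j,p}$ spans a subspace of dimension $j-1$, so it imposes exactly $b(j-1)$ linear conditions on $T$. By Lemma~\ref{dim-R} the dimension of this set is at most
$$
bj+\dim H-b(j-1)=\dim H+b .
$$
Hence its fiber over $T$ has dimension at most $b$ for all $T$ outside a semialgebraic set of dimension less than $\dim H$. There are finitely many pairs $(j,p)$ with $j\le J$, so we can fix $T\in H_0$ such that
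\begin{equation}
\label{fiber}
\dim\bigl(R_{j,p}\cap C_T^{\,j}\bigr)\le b
\end{equation}
for all of them.

Put $L=\ker T$ and $M=C_T\cap\{\sigma=1\}$. The map $T$ is surjective, so $L$ has codimension $b$. The cone $C_T$ is a nonempty semialgebraic analytic manifold of dimension $b$, and $M$ is such a manifold of dimension $b-1$.

Let $S_{j,p}\subset M^j$ be the image of $R_{j,p}\cap C_T^{\,j}$ under the map that replaces each $c_i$ by $c_i/\sigma(c_i)$. Every nonempty fiber of this map contains a ray, so (\ref{fiber}) gives $\dim S_{j,p}\le b-1$.

A tuple in $S_{j,p}$ spans a subspace of dimension $j-1\ge2$. Hence $S_{j,p}$ contains no point of the form $(x,\ldots,x)$. By (\ref{frontier}) the set
$$
\{x\in M:(x,\ldots,x)\in\overline{S_{j,p}}\}
$$
has dimension less than $b-1$. Finitely many such sets cannot cover $M$, and we choose $x\in M$ outside all of them. If $U$ is a sufficiently small coordinate ball in $M$ around $x$, then $U^j\cap S_{j,p}=\emptyset$ for all our pairs $(j,p)$.
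\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof-sec}

Put $b=n+1$ and apply Lemma~\ref{section} with $J=\dim E+1$. Then $U\cong\R^n$ and
$$
\dim L=2rb+1-b=(2r-1)(n+1)+1 .
$$
We claim that the inclusion $U\subset L$ is weakly $r$-neighborly.

Assume the contrary. Among the dependences $\sum_{i=1}^ja_ix_i=0$ with $x_i\in U$ and at most $r$ negative coefficients, choose one with the least $j$. The $x_i$ are distinct points of the hyperplane $\{\sigma=1\}$, so $j\ge3$.

Suppose that $\sum a_i'x_i=0$ for a vector $a'$ not proportional to $a$. Take $t$ of the least absolute value for which some entry of $a+ta'$ vanishes. Then $a+ta'\ne0$, and none of its entries has the sign opposite to the corresponding entry of $a$. This gives a shorter dependence with at most $r$ negative coefficients, which is impossible. Hence the $x_i$ span a subspace of dimension $j-1$, and in particular $j\le J$.

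Renumber the points so that the negative coefficients are $a_1,\ldots,a_p$, and put $c_i=|a_i|x_i$. Then $(c_1,\ldots,c_j)\in R_{j,p}$ and $c_i/\sigma(c_i)=x_i\in U$ for all $i$. This contradicts Lemma~\ref{section}. \qed

\section{Null curves and $5$-regular embeddings of spheres}
\label{null-sec}

For $k=5$ Theorem~\ref{main} gives $3n+4$. To save two more dimensions we regard a point as a polynomial in an auxiliary variable $t$ and square it, as Hopf did to embed projective spaces~\cite{hopf}. We then count the negative squares of a quadratic form; counts of this kind are also used in quantum tomography~\cite{chen}.

\begin{lem}
\label{null}
Let $A\ne0$ be a finite-dimensional commutative real algebra with unit, and let $\lambda:A\to\R$ be linear. Suppose that the form $\langle u,v\rangle=\lambda(uv)$ is nondegenerate and has at most two negative squares. Let $y(t)=y_0+y_1t+\dots+y_nt^n$ with $y_i\in A$, and suppose that for all $t\in\R$
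$$
\lambda(1)=\lambda(y(t))=\lambda(y(t)^2)=0 .
$$
Then
$$
\int_0^1\lambda(y'(t)^2)\,dt\ge0 .
$$
In the case of equality, $1,y_0,\ldots,y_n$ span a totally isotropic subspace of dimension at most two.
\end{lem}

\begin{proof}
The vector $1$ is nonzero and isotropic. So the space $1^\perp/\R1$ carries a nondegenerate form with at most one negative square. The curve $y(t)$ lies in $1^\perp$, and its image $\gamma(t)$ in this quotient satisfies $\langle\gamma,\gamma\rangle=0$. If $\gamma$ is identically zero, both claims are clear.

Otherwise $\gamma(t)\neq0$ for all but finitely many $t$. For such $t$ the form on $\gamma(t)^\perp$ is positive semidefinite, with kernel $\R\gamma(t)$. Differentiating $\langle\gamma,\gamma\rangle=0$ gives $\gamma'(t)\in\gamma(t)^\perp$. Hence
$$
\lambda(y'(t)^2)=\langle\gamma'(t),\gamma'(t)\rangle\ge0 .
$$

If the integral is zero, then $\gamma'$ is proportional to $\gamma$ on an interval where $\gamma\ne0$. On this interval $\gamma$ stays in one isotropic line, so all its coefficients lie in this line. The preimage of the line in $1^\perp$ is a totally isotropic plane containing $1,y_0,\ldots,y_n$.
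\end{proof}

The first application is a global and explicit embedding.

\begin{thm}
\label{sphere}
Identify $S^n$ with the ellipsoid of real polynomials $y$ of degree at most $n$ such that $\int_0^1(y^2+y'^2)\,dt=1$. Then the map
$$
S^n\to\R\oplus\R^{n+1}\oplus\R^{2n+1}=\R^{3n+3},\qquad y\mapsto(1,\ y,\ y^2),
$$
is weakly $2$-neighborly, and therefore $5$-regular.
\end{thm}

\begin{proof}
Suppose that a dependence on a finite set $X\subset S^n$ has at most two negative coefficients. Let $A$ be the algebra of functions on $X$, let $\lambda$ be the summation with these coefficients, and let $y_i\in A$ be the coordinate functions.

The assumptions of Lemma~\ref{null} hold, and the equation of the ellipsoid shows that we are in the case of equality. So the affine functions restrict to a space of dimension at most two on $X$, which means that $X$ lies on a line. A line meets the ellipsoid in at most two points, and for two distinct points the vectors $(1,y)$ are already independent.
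\end{proof}

\section{The exact dimension for $k=5$}
\label{five-sec}

Now we replace the ellipsoid by a paraboloid. Near its vertex one more coordinate can be saved.

\begin{defn}
For $x=(x_0,\ldots,x_{n-1})\in\R^n$ put
$$
\phi=x_0^2+\dots+x_{n-1}^2,\qquad Y(t)=x_0+x_1t+\dots+x_{n-1}t^{n-1}+\phi\,t^n .
$$
Define the polynomials $g_0,\ldots,g_{2n-1},h\in\R[x]$ by
$$
Y(t)^2=g_0+g_1t+\dots+g_{2n-1}t^{2n-1}+\phi^2t^{2n},\qquad h=\int_0^1Y'(t)^2\,dt .
$$
\end{defn}

\begin{thm}
\label{five}
If $K$ is large enough, then the polynomial map
$$
f=(1,\ x_0,\ldots,x_{n-1},\ g_0,\ldots,g_{2n-1},\ h+K\phi^2)
$$
is $5$-regular on some open ball around the origin. Thus $N(n,5)\le3n+2$ for all $n$, with equality if $n$ is a power of two.
\end{thm}

We first study the possible limits of dependences whose points tend to the origin. Denote by $\mm$ the ideal $(x_0,\ldots,x_{n-1})\subset\R[x]$.

\begin{lem}
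\label{limit}
Let $\lambda$ be a nonzero linear functional on $\R[x]$ that vanishes on $\mm^5$ and on $1,x_0,\ldots,x_{n-1},g_0,\ldots,g_{2n-1}$. Suppose that the form $\lambda(uv)$ has at most two negative squares. Then $\lambda(\phi^2)\ge0$, and if $\lambda(\phi^2)=0$ then $\lambda(h)>0$.
\end{lem}

\begin{proof}
The kernel of the form is a proper ideal containing $\mm^5$. The quotient $A$ by this ideal is a finite-dimensional local algebra, on which the form is nondegenerate. We keep the same notation for the images in $A$. Since $\lambda(1)=0$ and $\lambda\ne0$, we have $\mm\ne0$ in $A$.

Assume that $\lambda(\phi^2)<0$. Then $\mm^4\ne0$. Since $\mm$ is nilpotent, $\mm^3\neq\mm^4$, and so $\dim\mm^3\ge2$. The subspace $\m^{}$\kern-0pt$\mm^3$ is orthogonal to itself and to $\phi$, and it does not contain $\phi$. Thus $\R\phi+\mm^3$ is a negative semidefinite subspace of dimension at least $3$. This is impossible, because $A$ has a positive definite subspace of codimension at most $2$. Hence $\lambda(\phi^2)\ge0$.

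Now let $\lambda(\phi^2)=0$. By nondegeneracy there is $e\in A$ such that $\lambda(eu)=u(0)$ for all $u$. Then $\lambda(e)=1$ and $e\mm=0$. Since $\mm\ne0$, the element $e$ is not a unit, so $e\in\mm$ and $e^2=0$. Put
$$
y(t)=Y(t)-\lambda(\phi)\,e\,t^n .
$$
Then $\lambda(y(t))=0$, while $y(t)^2=Y(t)^2$ and $y'(t)^2=Y'(t)^2$. So Lemma~\ref{null} applies and gives $\lambda(h)\ge0$.

Suppose that $\lambda(h)=0$. Then $1$ and the coefficients $y_i\in\mm$ span a totally isotropic subspace $W$ of dimension at most two. The elements $x_i=y_i$ with $i<n$ generate $\mm$. Hence $W\cap\mm=\R\xi$ for some $\xi\ne0$, and $x_i=v_i\xi$ with a nonzero vector $v\in\R^n$.

We get $\phi=|v|^2\xi^2$, and $\lambda(\phi)=0$ because $\xi$ is isotropic. Therefore $|v|^2\xi^2=y_n\in\R\xi$. As $\xi$ is nilpotent, this forces $\xi^2=0$. But then $A=W$, which contradicts the nondegeneracy of the form.
\end{proof}

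\begin{proof}[Proof of Theorem~\ref{five}]
Fix a norm on the dual of the space of polynomials of degree at most $4$. Let $\Lambda$ be the set of functionals of norm one that satisfy the assumptions of Lemma~\ref{limit}. Having at most two negative squares is a closed condition, so $\Lambda$ is compact. By the lemma, the open sets $\{\lambda\in\Lambda:\lambda(h+K\phi^2)>0\}$ increase with $K$ and cover $\Lambda$. So for all large enough $K$
\begin{equation}
\label{positive}
\lambda(h+K\phi^2)>0\quad\text{for every }\lambda\in\Lambda .
\end{equation}

Fix such a $K$, and assume that $f$ is not $5$-regular on any ball around the origin. Then there are nonzero signed measures $\mu_\nu$, each with at most five atoms, that annihilate all the coordinates of $f$ and whose supports tend to the origin. After a change of sign, each $\mu_\nu$ has at most two negative atoms.

Polynomials of degree at most $4$ interpolate at any five points. So we can scale $\mu_\nu$ to have norm one on these polynomials. Passing to a subsequence, we assume that $\mu_\nu$ converges on them.

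Let us show that $\mu_\nu(x_{i_1}\cdots x_{i_d})\to0$ for $d\ge5$. List the atoms of $\mu_\nu$ as $p_1,\ldots,p_5$, with repetitions if needed. Then $\mu_\nu$ annihilates the polynomial
$$
\prod_{l=1}^5\bigl(x_{i_l}-x_{i_l}(p_l)\bigr)\prod_{l=6}^d x_{i_l}.
$$
This polynomial differs from our monomial by terms of lower degree whose coefficients tend to zero. The claim follows by induction on $d$.

Thus $\mu_\nu$ converges on every polynomial, and the limit $\lambda$ vanishes on $\mm^5$. The form $\lambda(uv)$ has at most two negative squares, since this is true for each $\mu_\nu$. Hence $\lambda\in\Lambda$ and $\lambda(h+K\phi^2)=0$, contrary to (\ref{positive}).

An open ball is homeomorphic to $\R^n$, so $N(n,5)\le3n+2$. When $n$ is a power of two, the opposite inequality is Chisholm's theorem.
\end{proof}

\begin{rem}
For $n=2$, with coordinates $u,v$ and $\phi=u^2+v^2$, the construction shows that for large $K$ the eight functions
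$$
1,\quad u,\quad v,\quad u^2,\quad uv,\quad v\phi,\quad v^2+2u\phi,\quad v^2+K\phi^2
$$
interpolate at any five points near the origin. By~\cite{ch} no seven continuous functions do so.
\end{rem}

\section{A lower bound for stable embeddings}
\label{stable-sec}

Theorem~\ref{main} and the result of~\cite{bjjm} together give
$$
N(n,k)\le(2\lfloor k/2\rfloor-1)(n+1)+1\qquad\text{for all }k\ge2 .
$$
For $k=6$ and $k=7$, say, the coefficient of $n$ here is $5$, while in Chisholm's bound it is $4$. We cannot decide which one is correct for continuous maps. We can show that a smooth map with a smaller coefficient has to be unstable.

\begin{defn}
A $C^2$ map $f:\R^n\to\R^m$ is \emph{stably $k$-regular} if, for every compactly supported smooth function $g$, the map $f+g\cdot e$ is $k$-regular for all sufficiently short vectors $e\in\R^m$.
\end{defn}

We use the following result of Falikman, Friedland and Loewy~\cite{ffl}. Let $1\le q<n$ and $n\equiv\pm q\pmod{2^{\lceil\log_2 2q\rceil}}$. Then every linear space of real symmetric $n\times n$ matrices of dimension greater than $\binom{q+1}2$ contains a nonzero matrix of rank at most $n-q$.

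\begin{thm}
\label{stable}
Let $r\ge2$ and $n=2^l+r-1$ with $2^l\ge r$. If there exists a stably $2r$-regular map $f:\R^n\to\R^m$, then
$$
m\ge(2r-1)n+1-\binom{2r-2}2 .
$$
\end{thm}

\begin{proof}
Put $\rho=2r-2$, and consider a nonzero functional of the form
\begin{equation}
\label{operator}
\lambda(g)=c\,g(0)+\partial_vg(0)+\sum_{i=1}^\rho a_i\,\partial_{u_i}^2g(0),
\end{equation}
where $c,a_i\in\R$ and $v,u_i\in\R^n$. For $\epsilon>0$ put $w=v-\frac2\epsilon\sum a_iu_i$ and
$$
\mu_\epsilon=c\,\delta_0+\frac{\delta_{\epsilon^3w}-\delta_0}{\epsilon^3}+\frac2{\epsilon^2}\sum_{i=1}^\rho a_i(\delta_{\epsilon u_i}-\delta_0).
$$
This measure has at most $2r$ atoms. By Taylor's formula it tends to $\lambda$ on every $C^2$ function as $\epsilon\to0$.

It follows that $\lambda(f)\ne0$. Otherwise, take a compactly supported smooth $g$ with $\lambda(g)=1$. The vectors $e_\epsilon=-\mu_\epsilon(f)/\mu_\epsilon(g)$ tend to zero, and $\mu_\epsilon$ gives a dependence for $f+g\cdot e_\epsilon$, contrary to stability.

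In particular, $f(0)$ and the first derivatives of $f$ at $0$ span a subspace of dimension $n+1$. Modulo this subspace, the second derivatives define a linear map from the symmetric matrices to $\R^{m-n-1}$. A nonzero matrix of rank at most $\rho$ in its kernel would give a functional (\ref{operator}) with $\lambda(f)=0$, so there is no such matrix.

For $q=n-\rho$ we have $1\le q<n$ and $n+q=2^{l+1}$, so the congruence in the quoted result holds. Therefore
$$
m-n-1\ge\binom{n+1}2-\binom{q+1}2=\rho n-\binom\rho2 ,
$$
which is the required inequality.
\end{proof}

\end{document}
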